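# Filling random cycles by averaged cones and heat flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** Manin proved that the filling volume of three kinds of random cycles (sums of great spheres, sums of planes, and randomly placed pseudomanifolds) obeys the Ajtai–Komlós–Tusnády law. We give one short proof for all three models and all codimensions. For the upper bound we cone off the cycle and average over the apex. For the lower bound we run the heat flow on an arbitrary filling and integrate by parts once. No matching theorem is used.

## 1. The theorem

Fix $0\le k<n$ and $N\ge2$. Put $d=n-k$, $Q=[0,1]^n$ and

$$
\mathrm{AKT}_d(N)=\begin{cases}\sqrt N,&d=1,\\ \sqrt{N\log N},&d=2,\\ N^{1-1/d},&d\ge3.\end{cases}
$$

We consider the random $k$-cycles $Z$ of Theorems A, B and C of Manin [Ma].

**(A)** $Z$ is a sum of $N$ independent, uniformly distributed, oriented great $k$-spheres in $S^n$.

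**(B)** $Z$ is a sum of $N$ independent, identically distributed, oriented $k$-planes, regarded as a relative cycle in $(Q,\partial Q)$. The direction $V$ of a plane has an arbitrary law. Given $V$, the plane is uniform among the translates of $V$ that meet $Q$, and its two orientations are equally likely.

**(C)** Take a pure $k$-dimensional simplicial complex with $N$ vertices in which each $k$-simplex meets at most $L$ others. Its $k$-simplices are oriented so that their sum is a cycle. (For $k=0$ we require the signs to sum to zero, so that a filling exists.) Send the vertices to independent uniform points of $Q$ and extend linearly. Then $Z$ is the image of that cycle.

As in [Ma, §2.2], the *filling volume* $FV(Z)$ is the infimum of the mass $\mathbf M(S)$ over real $(k+1)$-currents $S$ with $\partial S=Z$. In (B) this equation is required only in the interior of $Q$. Put $D=1$ in (A) and (B), and $D=L+1$ in (C).

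**Theorem.** *There are $c,C>0$, depending only on $n$ and $k$, such that in all three models*

$$
c\,\mathrm{AKT}_d(N)\le \mathbb E\,FV(Z)\le CD\,\mathrm{AKT}_d(N), \tag{1}
$$

*and for every $s>0$,*

$$
\mathbb P\big(|FV(Z)-\mathbb E\,FV(Z)|\ge s\big)\le 2\exp\Big(-\frac{c\,s^2}{D^2N}\Big). \tag{2}
$$

### Previous results

Manin's theorems give (1), with an additional factor $L^{-1}$ in the lower bound for (C) [Ma, (6.1)]. They also give the tail bound $C_1\exp(-C_2s/\sqrt N)$, under a regularity assumption on the law of $V$ in (B). That bound follows from (2), because $u^2\ge u-\frac14$. (The exponent is misprinted as $-C_2\sqrt N s$ in [Ma, (1.2)]. The version just quoted is the one proved in [Ma, §7].)

I know of no other proof for $k\ge1$. Manin slices the cycle down to points and invokes the matching theorem of Ajtai, Komlós and Tusnády [AKT]. His argument also uses Hahn–Banach duality, a lemma on Lipschitz primitives of forms, and Moser's theorem on manifolds with corners. In (C) the points of a slice are dependent. This requires a long analysis of correlations and three separate constructions of test functions, one of them based on the stopping-time construction of [AKT].

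For $k=0$, the simplest proof I know is that of Bobkov and Ledoux [BL], which builds on Ambrosio, Stra and Trevisan [AST]. It uses Fourier series and heat smoothing, and its lower bound rests on the Lusin approximation of Sobolev functions by Lipschitz functions. The exact constant for points in dimension two was recently found by much longer arguments [AGGT, HWWM].

### What is new

The main contribution is the proof. It uses no slicing, duality, Fourier analysis, stopping times or Lipschitz approximation, and it reproves the case $k=0$ along the way. The three regimes of $\mathrm{AKT}_d$ are never treated separately. They enter both bounds through one elementary integral: for fixed $\ell>0$ and all $N\ge2$,

$$
N\int_{\ell N^{-1/d}}^{\ell}r^{1-d}\,dr\asymp \mathrm{AKT}_d(N)^2. \tag{3}
$$

The statement also improves in three ways. The lower bound in (C) does not depend on $L$. The tails are Gaussian. In (B), all estimates hold uniformly over all laws of $V$.

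The ingredients have classical sources. Averaging the cone construction over its apex is the device of Iwaniec and Lutoborski [IL]. Heat smoothing is used for matching problems in [AST, BL]. Estimate (7) below is the truncation estimate of Boccardo and Gallouët [BG], an analogue of Burkholder's weak-type inequality for the martingale square function [Bu]. A convex function of a flux is also followed across scales in [AGGT]. The random signs of Section 5 are the usual symmetrization of $U$-statistics [PG].

## 2. Conventions and three standard inequalities

Positive constants $c,C$ depend only on $n,k$ and may change from line to line. We regard a current of finite mass as a measure with values in multivectors. Its mass is comparable to its total variation in the Euclidean norm.

Write $Z=\sum_{i=1}^F Z_i$, where the *pieces* $Z_i$ are the oriented spheres, planes or simplices. Each of the $N$ independent samples affects at least one and at most $D$ pieces, and each piece depends on at most $k+1$ samples. Hence

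$$
N/(k+1)\le F\le DN. \tag{4}
$$

We use three textbook inequalities.

**Paley–Zygmund.** If $Y\ge0$ and $\mathbb EY^2\le A(\mathbb EY)^2$ with $A\ge1$, then $\mathbb P(Y\ge\frac12\mathbb EY)\ge 1/(4A)$.

**McDiarmid [Mc].** Let $f$ be a function of $N$ independent variables that changes by at most $b$ when one variable is changed. Then $\mathbb P(|f-\mathbb Ef|\ge s)\le2\exp(-2s^2/(Nb^2))$.

**Bonami [Bo].** Let $f$ be a multilinear polynomial of degree at most $j$ in independent fair signs, with coefficients in a Euclidean space. Then $\mathbb E|f|^4\le9^j(\mathbb E|f|^2)^2$.

The last is usually stated for scalars, but the usual induction on the number of signs works for vectors too. Write $f=g+\varepsilon_1h$, where $g,h$ do not involve $\varepsilon_1$ and $\deg h\le j-1$. By Cauchy–Schwarz and induction,

$$
\mathbb E|f|^4\le\mathbb E\big(|g|^4+6|g|^2|h|^2+|h|^4\big)\le 9^j\big(\mathbb E|g|^2+\mathbb E|h|^2\big)^2=9^j(\mathbb E|f|^2)^2 .
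$$

## 3. The upper bound and concentration

Let $\Omega$ be the ambient space, $S^n$ or $Q$. Let $P_i$ be the great $k$-sphere or $k$-plane containing $Z_i$, and let $\rho_i(x)=\operatorname{dist}(x,P_i)$. The $(k+1)$-dimensional hemispheres or half-planes $H_\theta$ bounded by $P_i$ are indexed by the unit normals $\theta\in S^{d-1}$. Each $y\in\Omega\setminus P_i$ lies in exactly one of them, $H_{\theta(y)}$.

**The filling.** Define $\Gamma_i(y)\subset H_{\theta(y)}$ to be

- the hemisphere $H_{\theta(y)}$ in (A);
- the set $H_{\theta(y)}\cap Q$ in (B);
- the simplex $[y,Z_i]$ with apex $y$ and base $Z_i$ in (C).

Orient it so that $Z_i$ appears positively in its boundary. Then $\sum_i\Gamma_i(y)$ fills $Z$. This is immediate in (A) and (B). In (C) the side faces cancel because $Z$ is a cycle.

Let $S_i$ be the average of $\Gamma_i(y)$ over a uniform point $y\in\Omega$. (If $Z_i$ is a degenerate simplex, both it and its cones are zero currents, and $S_i=0$.) Then $\sum_iS_i$ fills $Z$.

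In polar coordinates around $P_i$, the volume element is $w\,d\mathcal H^{k+1}|_{H_\theta}\,d\theta$. Here $w=\rho_i^{d-1}$ in the cube, and $w=\sin^{d-1}\rho_i\asymp\rho_i^{d-1}$ in the sphere. In particular $\theta(y)$ has density at most $C$ on $S^{d-1}$. So for every Borel set $E\subset\Omega$,

$$
|S_i|(E)\le C\int_{S^{d-1}}\mathcal H^{k+1}(E\cap H_\theta)\,d\theta= C\int_E\frac{dx}{w}.
$$

Thus $S_i$ has a density, and

$$
|S_i(x)|\le C\rho_i(x)^{1-d}. \tag{5}
$$

**Its expected mass.** Let $\ell=\operatorname{diam}\Omega$ and $\delta=\ell N^{-1/d}$. Split $S_i=S_i'+S_i''$ into its parts on $\{\rho_i\le\delta\}$ and $\{\rho_i>\delta\}$. By (5) and polar coordinates,

$$
\|S_i\|_{L^1}\le C,\qquad \|S_i'\|_{L^1}\le C\delta,\qquad \|S_i''\|_{L^2}^2\le C\int_\delta^\ell r^{1-d}\,dr .
$$

The sum $\sum_iS_i''$ has mean zero. Indeed, $S_i''$ is an odd function of $Z_i$, and $Z_i$ has the same law as $-Z_i$: in (C), exchange the positions of two vertices. The only exception is (C) with $k=0$, where the means cancel because the signs sum to zero.

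Each $S_i''$ is independent of all but at most $D$ of the $S_j''$, itself included. Expand the variance as a sum of covariances and use (3) and (4):

$$
\mathbb E\Big\|\sum_iS_i''\Big\|_{L^2}^2\le CDF\int_\delta^\ell r^{1-d}\,dr\le CD^2\,\mathrm{AKT}_d(N)^2 .
$$

Also $F\delta\le CDN^{1-1/d}\le CD\,\mathrm{AKT}_d(N)$. By Cauchy–Schwarz,

$$
\mathbb E\,FV(Z)\le CF\delta+C\,\mathbb E\Big\|\sum_iS_i''\Big\|_{L^2}\le CD\,\mathrm{AKT}_d(N).
$$

**Concentration.** Changing one sample changes at most $D$ of the $S_i$, each of mass at most $C$. So the old and new cycles differ by a cycle with filling volume at most $CD$, and $FV(Z)$ changes by at most $CD$. McDiarmid's inequality gives (2).

## 4. A deterministic lower bound for fillings

Let $p_t(x)=(4\pi t)^{-n/2}e^{-|x|^2/4t}$. For a compactly supported scalar or vector measure $\mu$ on $\mathbb R^n$, write $\mu_t=\mu*p_t$. Fix a smooth function $\chi$, compactly supported in the interior of $Q$, with $\chi=1$ on $[\frac14,\frac34]^n$.

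**Lemma 1.** *Let $Z$ and $S$ be currents of finite mass with $\partial S=Z$ in the interior of $Q$. Let $a\ge0$ be a function on $(0,1)$ with $\int_0^1a=\lambda^2$, where $0<\lambda<\infty$. Then*

$$
\int_0^1\!\!\int_{\mathbb R^n}\min\big\{|(\chi Z)_t(x)|^2,\ a(t)\big\}\,dx\,dt\le C\lambda\,\mathbf M(S).
$$

*Proof.* Put $m=\mathbf M(S)$, $U=\chi S$ and $R(\omega)=S(\mathrm d\chi\wedge\omega)$. The Leibniz rule gives $\chi Z=R+\partial U$. Since $\partial$ is a first-order differential operator with constant coefficients, and convolution with $p_t$ does not increase total variation,

$$
|(\chi Z)_t|\le|R_t|+C|\nabla U_t|,\qquad \int\big(|R_t|+|U_t|\big)\,dx\le Cm. \tag{6}
$$

Let $\Phi(s)=\sqrt{\lambda^2+s^2}-\lambda$. This function is convex, $0\le\Phi(s)\le|s|$, and $\Phi''\ge1/(3\lambda)$ on $[-\lambda,\lambda]$. Each coordinate $u$ of $U_t$ solves the heat equation and decays rapidly in $x$. Integrating by parts,

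$$
-\frac{d}{dt}\int\Phi(u)\,dx=\int\Phi''(u)|\nabla u|^2\,dx\ge\frac1{3\lambda}\int_{\{|u|\le\lambda\}}|\nabla u|^2\,dx .
$$

Since $0\le\int\Phi(u)\,dx\le Cm$ for all $t>0$, it follows that

$$
\int_0^1\!\!\int_{\{|u|\le\lambda\}}|\nabla u|^2\,dx\,dt\le C\lambda m. \tag{7}
$$

Now let $G_t=\{x:|R_t(x)|+|U_t(x)|\le\lambda\}$. On $G_t$ we have $|(\chi Z)_t|^2\le2\lambda|R_t|+C|\nabla U_t|^2$. By (6) and (7), these sets contribute at most $C\lambda m$ to the integral in the lemma. By (6) and Markov's inequality, the complement of $G_t$ has volume at most $Cm/\lambda$. So the complements contribute at most $(Cm/\lambda)\int_0^1a=C\lambda m$. ∎

## 5. The lower bound

In (A) we first pass to the chart $x\mapsto(x,1)/|(x,1)|$, which is smooth and bi-Lipschitz on $Q$. Almost surely the great spheres become affine $k$-planes, and we again call their sum $Z$. A filling in the sphere gives a filling in the interior of $Q$ of at most $C$ times the mass. So in all three models Lemma 1 holds with the original $FV(Z)$ in place of $\mathbf M(S)$.

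It remains to show that the smoothed cycle has the size predicted by square-root cancellation, at one point and one scale at a time.

**Lemma 2.** *There is $r_0=r_0(n,k)\in(0,1)$ such that for $x\in[\frac13,\frac23]^n$ and $r_0N^{-1/d}\le r\le r_0$,*

$$
\mathbb P\Big(|(\chi Z)_{r^2}(x)|^2\ge cNr^{-d}\Big)\ge c .
$$

This implies the theorem. Take $a(t)=Nt^{-d/2}$ when $r_0N^{-1/d}\le\sqrt t\le r_0$, and $a(t)=0$ otherwise. By (3), $\lambda\asymp\mathrm{AKT}_d(N)$. By Lemma 2, the integrand in Lemma 1 has expectation at least $c\,a(t)$ for $x\in[\frac13,\frac23]^n$. Hence

$$
c\lambda^2\le C\lambda\,\mathbb E\,FV(Z),
$$

which is the lower bound in (1).

*Proof of Lemma 2.*

**Step 1: write $Z$ as a polynomial in random signs.** We sample $Z$ in two stages, first *positions* and then independent fair *signs*.

In (A) and (B), write $Z=\sum_i\varepsilon_iW_i$, where the positions $W_i$ are independent oriented planes with the law of $Z_i$.

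In (C), give each vertex $v$ two independent uniform positions $X_v^+,X_v^-\in Q$, and send it to $X_v^{\varepsilon_v}$. Given the positions, $Z$ is a multilinear polynomial of degree at most $k+1$ in the signs. Suppose the $i$-th simplex has vertices $v_0,\dots,v_k$. No other piece depends on all of $\varepsilon_{v_0},\dots,\varepsilon_{v_k}$. So the coefficient of $\varepsilon_{v_0}\cdots\varepsilon_{v_k}$ in $Z$ is

$$
W_i=\pm2^{-k-1}\sum_{s\in\{\pm\}^{k+1}}s_0\cdots s_k\,\big[X_{v_0}^{s_0},\dots,X_{v_k}^{s_k}\big]. \tag{8}
$$

Put $f=(\chi Z)_{r^2}(x)$ and condition on the positions. Distinct monomials are orthogonal, so in all models $\mathbb E_\varepsilon|f|^2\ge\sum_i|(\chi W_i)_{r^2}(x)|^2$. The Bonami and Paley–Zygmund inequalities give

$$
\mathbb P_\varepsilon\Big(|f|^2\ge\tfrac12\sum_i|(\chi W_i)_{r^2}(x)|^2\Big)\ge\tfrac14\,9^{-k-1}. \tag{9}
$$

**Step 2: find coefficients that pass near $x$.** We claim that there is $\eta=\eta(n,k)\in(0,\frac1{12})$ with the following property. For $r\le\eta/2$ there are events $E_1,\dots,E_F$, depending only on the positions, such that:

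1. on $E_i$, the current $W_i$ agrees in $B(x,\eta)$ with an oriented $k$-plane that meets $B(x,r)$, taken with multiplicity $1$ or $2^{-k-1}$;
2. the $E_i$ have a common probability $q\ge cr^d$;
3. $\mathbb P(E_i\cap E_j)\le Cq^2$ for $i\ne j$.

In (A) and (B), let $E_i$ be the event that the plane $W_i$ meets $B(x,r)$. These events are independent, so only property 2 needs checking. In (B), the projection of $B(x,r)\subset Q$ to $V^\perp$ has volume $cr^d$, while that of $Q$ has volume at most $C$. In (A), rotation invariance shows that $q$ is at least the normalized volume of the $cr$-neighbourhood of a great $k$-sphere, which is at least $cr^d$.

In (C), let $\Delta$ be the simplex of (8) whose superscripts are all $+$, and let $b$ be its barycentre. Almost surely $\Delta$ is nondegenerate and $b$ lies on no other simplex of (8). Indeed, any other simplex omits some vertex $X_v^+$ of $\Delta$. Given all points except that one, the simplex is a fixed null set and $b$ has a density.

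The *shape* is the list of the $2k+2$ vectors $X_{v_j}^\pm-b$. Call it *good* if these vectors have length at most $\frac14$, the simplex $\Delta$ is nondegenerate, and $B(b,2\eta)$ misses both $\partial\Delta$ and the other simplices of (8). By the previous paragraph we can fix $\eta$ so that the shape is good with positive probability, depending only on $n,k$.

Let $E_i$ be the event that the shape is good and

$$
x=b+h+h',\qquad h\parallel\Delta,\quad |h|<\eta/2,\qquad h'\perp\Delta,\quad |h'|<r .
$$

On this event $|x-b|<\eta$, so $B(x,\eta)\subset B(b,2\eta)$ and property 1 holds. Given a good shape, $b$ is uniform on a subset of $Q$ that contains $[\frac14,\frac34]^n\supset B(x,\eta)$. Hence $q\ge c\eta^kr^d$, which is property 2.

For property 3, note that on $E_i$ the point $b+h$ is the midpoint of $b$ and $b+2h\in\Delta$. So its barycentric coordinates $\beta_v$ are all at least $1/(2k+2)$, and $|x-\sum_v\beta_vX_v^+|<r$. Dividing by $\beta_v$, we see that each vertex $X_v^+$ of $\Delta$ lies within $(2k+2)r$ of the affine span of $x$ and the other $k$ vertices.

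Now choose a vertex $v$ of the $i$-th simplex that is not in the $j$-th, and condition on all positions except $X_v^+$. This determines $E_j$. The event $E_i$ then confines $X_v^+$ to the $(2k+2)r$-neighbourhood of a fixed plane of dimension at most $k$. So $\mathbb P(E_i\cap E_j)\le Cr^dq\le Cq^2$, and the claim is proved.

**Step 3: count them.** On $E_i$, the plane in property 1 contains a $k$-disc of radius $r$ inside $B(x,2r)$, and on this disc $p_{r^2}(x-\cdot)\ge cr^{-n}$. There is no cancellation inside $B(x,\eta)$, where $\chi=1$ and the orientation is constant. Outside that ball we use $\mathbf M(\chi W_i)\le C$. Thus, if $r_0\le\eta/2$ is small enough, then for $r\le r_0$ we have on $E_i$

$$
|(\chi W_i)_{r^2}(x)|\ge cr^{k-n}-Cr^{-n}e^{-\eta^2/4r^2}\ge \tfrac c2\,r^{-d}. \tag{10}
$$

Let $K$ be the number of events $E_i$ that occur. By (4), property 2 and $r\ge r_0N^{-1/d}$,

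$$
\mathbb EK=Fq\ge cNr^d\ge c\,r_0^d .
$$

By property 3, $\mathbb EK^2\le\mathbb EK+C(\mathbb EK)^2\le C(\mathbb EK)^2$. So Paley–Zygmund gives $K\ge cNr^d$ with probability at least $c$. For such positions, (10) gives

$$
\sum_i|(\chi W_i)_{r^2}(x)|^2\ge cKr^{-2d}\ge cNr^{-d}.
$$

Together with (9), this proves Lemma 2, and with it the theorem. ∎
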